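\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\eps}{\varepsilon}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\er}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\clop}{Clop}
\DeclareMathOperator{\cf}{cf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Cantor cubes in Boolean images]{On Cantor cubes in Boolean images of connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Boolean image of a separably connected compact space is either $\kappa$-Corson or contains a copy of $2^\kappa$, and that among uncountable cardinals this holds exactly when $\cf\kappa>\omega$. For convex and for locally path-connected spaces the alternative passes to all zero-dimensional continuous images when $\kappa$ is regular. In the opposite direction, a Corson Boolean image of a continuum is a Boolean image of a Corson continuum, but some closed subspace of $\sigma_3(\omega_2)$ is a Boolean image of no continuum. This answers questions of Avil\'es and Plebanek and of Brech and Koszmider.
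\end{abstract}

\maketitle

\section{Introduction}

A connected compact space has no nontrivial clopen sets, yet it may imitate a large family of them. A \emph{pseudoclopen} in a compact space $K$ is a pair $(a^-,a^+)$ consisting of a closed set and an open set containing it. Following Avil\'es and Plebanek \cite{AP}, a zero-dimensional compact space $L$ is called a \emph{Boolean image} of $K$ if there are a point-separating family $\cG\sub\clop(L)$ and an assignment $a\mapsto(a^-,a^+)$ of pseudoclopens of $K$ to its members such that, for disjoint finite $\cA,\cB\sub\cG$, the three sets
$$\bigcap_{a\in\cA}a\sm\bigcup_{b\in\cB}b,\qquad
\bigcap_{a\in\cA}a^+\sm\bigcup_{b\in\cB}b^-,\qquad
\bigcap_{a\in\cA}a^-\sm\bigcup_{b\in\cB}b^+$$
are all empty or all nonempty. An intersection over the empty family is the whole space. The notion grew out of the proof of the following result from \cite{BK}.

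\begin{thm}[Brech and Koszmider]\label{BK}
Every Banach space embeds isometrically into some $C(Z)$, where $Z$ is a zero-dimensional compact space with no uncountable well-ordered chain of clopen sets.
\end{thm}

A space is \emph{separably connected} if any two of its points lie in a separable connected subspace. A compact space is \emph{$\kappa$-Corson} if it embeds into some $\Sigma_\kappa(\er^\Gamma)$, the set of points of $\er^\Gamma$ with fewer than $\kappa$ nonzero coordinates; see \cite{MPZ}. For $\kappa=\omega_1$ these are the Corson compacta. Our starting point is the main theorem of \cite{AP}.

\begin{thm}[Avil\'es and Plebanek]\label{AP}
A Boolean image of a separably connected compact space is Corson or has $2^{\omega_1}$ as a continuous image.
\end{thm}

We first show that the cube can be found inside the space, and we determine the cardinals for which this happens.

\begin{thm}\label{range}
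For an uncountable cardinal $\kappa$ the following are equivalent:
\begin{enumerate}[(i)]
\item every Boolean image of a separably connected compact space is $\kappa$-Corson or contains a copy of $2^\kappa$;
\item $\cf\kappa>\omega$.
\end{enumerate}
\end{thm}

Already for $\kappa=\omega_1$ this excludes spaces that Theorem \ref{AP} allows, see Example \ref{cone}. The new alternative has an exact converse. By a continuum we mean any connected compact Hausdorff space.

\begin{thm}\label{exact}
For a zero-dimensional compact space $L$ the following are equivalent:
\begin{enumerate}[(i)]
\item $L$ is a Boolean image of a separably connected compact space and contains no copy of $2^{\omega_1}$;
\item $L$ is a Boolean image of a continuum and is Corson;
\item $L$ is a Boolean image of a continuum and $C_p(L)$ is Lindel\"of;
\item $L$ is a Boolean image of a Corson continuum.
\end{enumerate}
\end{thm}

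The equivalence of (ii) and (iii) puts no restriction on the continuum. For compact lines it reduces to a theorem of Nakhmanson. Both theorems are proved in Section \ref{secsep}.

In Section \ref{secconvex} we turn to convex sets, the case behind Theorem \ref{BK}, and obtain a much stronger conclusion. Compact convex sets are always taken in locally convex spaces.

\begin{thm}\label{hereditary}
Let $\kappa$ be a regular uncountable cardinal.
\begin{enumerate}[(a)]
\item Let a compact space $K$ have a base of separably connected open sets, and let $Z$ be a Boolean image of $K$. Then every zero-dimensional continuous image of $Z$ is $\kappa$-Corson or contains a copy of $2^\kappa$.
\item Every infinite compact convex set is a continuous image of a zero-dimensional compact space $Z$ of the same weight, not depending on $\kappa$, that satisfies the conclusion of (a).
\end{enumerate}
\end{thm}

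This may be compared with Kalenda's theorem \cite{Ka} that a continuous image of a Valdivia compactum is Corson or contains $[0,\omega_1]$. Part (b) strengthens Theorem \ref{BK}. It also shows that an isometric copy of $\ell_\infty$ in $C(Z)$ does not force a copy of $\mathcal P(\omega)$ in $\clop(Z)$, which was left open in \cite[Section 1]{BK}. Here it is essential that the cube is a subspace, since $\beta\omega$ maps onto $2^{\omega_1}$.

One would like to delete the continuum from Theorem \ref{exact}(ii), that is, to show that all zero-dimensional Corson compacta occur. In Section \ref{seccorson} we disprove this. Let $\sigma_n(\mu)\sub2^\mu$ be the space of subsets of $\mu$ with at most $n$ elements. The case $n\le2$ of the next theorem is \cite[Proposition 3.13]{AP}, where the case $n=3$ was raised as a question.

\begin{thm}\label{sigma}
Let $\mu$ be an uncountable cardinal. All closed subspaces of $\sigma_n(\mu)$ are Boolean images of continua if and only if either $n\le 2$, or $n=3$ and $\mu=\omega_1$.
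\end{thm}

In particular, for $\sigma_3(\er)$ the statement is equivalent to the continuum hypothesis. The same method answers both parts of \cite[Problem 2.5]{AP} negatively, and shows that path-connected spaces cannot replace separably connected ones in Theorem \ref{exact}. We do not obtain a topological description of the Boolean images that contain $2^{\omega_1}$; Proposition \ref{clopen} and Example \ref{notenough} show some of the difficulties.

Boolean images were also studied by Al Safe \cite{AS}. The abstract of that thesis announces that every compact subspace of $2^\kappa$ ``with a finite support'' is a Boolean image of a connected space. If this is meant to cover all compact families of finite sets, it is incompatible with Theorem \ref{sigma}. We have not examined the argument of \cite{AS} and do not use it.

\section{Some basic facts}

All spaces are Hausdorff and nonempty, and $L$ always denotes a zero-dimensional compact space. Suppose that $L\sub2^\Gamma$. Two points of $L$ are \emph{neighbours} if they differ in exactly one coordinate. They then form an \emph{edge}, and that coordinate is its \emph{direction}. An edge \emph{crosses} a set if exactly one of its ends lies in the set.

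For $q\in[0,1]^\Gamma$ put $\Gamma(q)=\{\gamma:0<q_\gamma<1\}$, and define the \emph{face}
$$F(q)=\{x\in2^\Gamma: x_\gamma=q_\gamma\mbox{ for all }\gamma\notin\Gamma(q)\},$$
which is a copy of $2^{\Gamma(q)}$. Let
$$Q(L)=\{q\in[0,1]^\Gamma:F(q)\sub L\}.$$
This space depends on the embedding of $L$. Its one-dimensional skeleton is the space used in the proof of \cite[Theorem 3.2]{AP}. We record three properties.

\begin{enumerate}[(Q1)]
\item Let $I\sub\Gamma$ be finite and $\eps\in2^I$. Then $F(q)$ contains an extension of $\eps$ if and only if $|q_\gamma-\eps_\gamma|<1$ for all $\gamma\in I$. In that case the point $q^\eps$, obtained by replacing $q|I$ with $\eps$, satisfies $F(q^\eps)\sub F(q)$.
\item Consequently, $\{q:F(q)\cap U\neq\emptyset\}$ is open whenever $U\sub 2^\Gamma$ is open. In particular $Q(L)$ is compact.
\item $Q(L)$ contains $L$, the segment joining any two neighbours, and the segment joining any $q\in Q(L)$ to any $x\in F(q)$.
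\end{enumerate}

\begin{lem}\label{map}
$L$ is a Boolean image of $K$ if and only if, for some embedding $L\sub2^\Gamma$, there is a continuous $f:K\to Q(L)$ with $L\sub f[K]$.
\end{lem}

\begin{proof}
Given $\cG$ as in the definition, embed $L$ into $2^\cG$ by characteristic functions. Let $f_a:K\to[0,1]$ be continuous, equal to $1$ on $a^-$ and to $0$ off $a^+$, and put $f=(f_a)_{a\in\cG}$. If $x\in F(f(k))$, then $k\in a^+$ when $x_a=1$, and $k\notin a^-$ when $x_a=0$. So every finite part of $x$ is realized in $L$, and $x\in L$. Thus $f[K]\sub Q(L)$. If $x\in L$, compactness gives a point $k\in\bigcap_{x_a=1}a^-\sm\bigcup_{x_a=0}a^+$, and $f(k)=x$.

Conversely, let $\cG$ consist of the sets $a=\{x\in L:x_\gamma=1\}$. Choose one such $\gamma$ for each $a\in\cG$ and put $a^-=\{k:f(k)_\gamma=1\}$, $a^+=\{k:f(k)_\gamma>0\}$. Consider the three sets in the definition. If the first contains $x$, then the third contains $f^{-1}(x)$. The third is a subset of the second. If the second contains $k$, then the first meets $F(f(k))$ by (Q1).
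\end{proof}

Call a space \emph{$\kappa$-joined} if any two of its points lie in a connected subspace of density less than $\kappa$. Thus $\omega_1$-joined means separably connected. Lemma \ref{map} and (Q3) give the following.

\begin{cor}\label{Q}
$L$ is a Boolean image of a connected, $\kappa$-joined or path-connected compact space if and only if $Q(L)$ has the respective property for some embedding $L\sub2^\Gamma$.
\end{cor}

The use of a dense set in the next lemma is taken from \cite[Theorem 4.1]{AP}.

\begin{lem}\label{cross}
Let $S\sub Q(L)$ be connected and let $D$ be dense in $S$. If $c\in\clop(L)$ and $\bigcup_{q\in S}F(q)$ meets both $c$ and $L\sm c$, then for some $q\in D$ the face $F(q)$ contains an edge crossing $c$.
\end{lem}

\begin{proof}
The sets $\{q\in S:F(q)\cap c\neq\emptyset\}$ and $\{q\in S:F(q)\sm c\neq\emptyset\}$ are nonempty, open in $S$, and cover $S$. Hence they have a common point $q\in D$. Take $u\in F(q)\cap c$ and $v\in F(q)\sm c$. The set $c$ depends on finitely many coordinates. Changing these, one at a time, from their values in $u$ to their values in $v$, we find the edge.
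\end{proof}

\begin{cor}\label{conn}
$Q(L)$ is connected if and only if every clopen set $c\neq\emptyset,L$ is crossed by an edge.
\end{cor}

\begin{proof}
Necessity follows from Lemma \ref{cross}. By (Q3), a nontrivial clopen subset of $Q(L)$ has a nontrivial trace on $L$, and no edge crosses this trace.
\end{proof}

For the rest of this section $\kappa$ is regular and uncountable. The following is the easy case of a theorem on dyadic spaces due to Hagler \cite{Ha}, later extended by Efimov \cite{Ef} and Gerlits.

\begin{lem}\label{dyadic}
Let $g:2^\Gamma\to L$ be continuous, where $L$ contains no copy of $2^\kappa$. Then the edges on which $g$ is not constant have fewer than $\kappa$ directions.
\end{lem}

\begin{proof}
For each such direction $\gamma$ choose an edge $\{u^\gamma,v^\gamma\}$ in that direction, a set $c_\gamma\in\clop(L)$ such that the edge crosses $g^{-1}[c_\gamma]$, and a finite set $I_\gamma\ni\gamma$ on which $g^{-1}[c_\gamma]$ depends. Suppose there are $\kappa$ such directions. Then there is a set $B$ of size $\kappa$ such that $(I_\gamma)_{\gamma\in B}$ is a $\Delta$-system whose root misses $B$, and all $u^\gamma$, $\gamma\in B$, agree on the root. Consider the points that agree with $u^\gamma$ on $I_\gamma\sm\{\gamma\}$ for each $\gamma\in B$ and vanish off $\bigcup_{\gamma\in B}I_\gamma$. They form a copy of $2^B$ on which $g$ is injective.
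\end{proof}

A \emph{$\kappa$-model} is an elementary submodel $M$ of a large fixed $H(\theta)$ such that $\kappa\in M$ and $M\cap\kappa$ is an ordinal. Every element of $M$ of size less than $\kappa$ is then a subset of $M$. By the usual closing-off argument, any $p\in H(\theta)$ belongs to a $\kappa$-model of size less than $\kappa$. Likewise, a $\kappa$-model $M\ni p$ of size at least $\kappa$ is the union of a continuous increasing chain of $\kappa$-models of smaller size that contain $p$.

We write $t(X)\prec\kappa$ if every point in the closure of a set $Y\sub X$ is in the closure of a subset of $Y$ of size less than $\kappa$. For compact spaces this property passes to closed subspaces and continuous images. It fails for $[0,\kappa]$, hence for $2^\kappa$. The next lemma is standard.

\begin{lem}\label{retract}
Let $K\sub\Sigma_\kappa(\er^\Gamma)$ be compact and let $M\ni K,\Gamma$ be a $\kappa$-model. Then $\overline{K\cap M}=\{x\cdot1_M:x\in K\}$. Moreover $t(K)\prec\kappa$, and if $K$ is connected then it is $\kappa$-joined.
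\end{lem}

\begin{proof}
The points of $K\cap M$, and so those of its closure, vanish off $M$. If $Y\in M$ is a subset of $K$ and $x\in\overline Y$, then by elementarity $x$ can be approximated by points of $Y\cap M$ on any finite subset of $\Gamma\cap M$. Hence $x\cdot 1_M\in\overline{Y\cap M}$. Taking $Y=K$ we get the formula, and taking $M\ni x,Y$ of size less than $\kappa$ we get $t(K)\prec\kappa$. Finally, $\overline{K\cap M}$ is a continuous image of $K$, so it is connected if $K$ is.
\end{proof}

We also need a form of Bandlow's characterization of Corson compacta \cite{Ba}; see \cite{BKT} for such methods at other cardinals. We include a proof.

\begin{lem}\label{bandlow}
The following are equivalent:
\begin{enumerate}[(i)]
\item $L$ is $\kappa$-Corson;
\item there is $p$ such that, for every $\kappa$-model $M\ni p,L$ and every $c\in\clop(L)$, some $c_M\in\clop(L)\cap M$ satisfies $c\cap M=c_M\cap M$;
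\item $L$ embeds into $2^\Gamma\cap\Sigma_\kappa(\er^\Gamma)$ for some $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (iii) implies (i). Assume (i) and let $M$ contain an embedding into $\Sigma_\kappa(\er^\Gamma)$. Distinct points of $\overline{L\cap M}$ differ at a coordinate from $M$, so a clopen set from $M$ separates them. Hence every clopen subset of $\overline{L\cap M}$ is the trace of a member of $\clop(L)\cap M$, which gives (ii).

Assume (ii). All models below contain $p$ and $L$. A nonempty set in $M$ meets $M$, so $c_M$ is unique and $c\mapsto c_M$ is a homomorphism fixing $\clop(L)\cap M$. For $x\in L$ define $x_M\in\overline{L\cap M}$ by the rule $x_M\in c\iff x\in c_M$.

Observe that $t(L)\prec\kappa$. Indeed, let $x\in\overline Y$ and let $M\ni x,Y$ be of size less than $\kappa$. If $x\in c$ then $x\in c_M$, so $c_M$ meets $Y\cap M$, and so does $c$.

We show by induction on $|M|$ that $\clop(L)\cap M$ is generated by a family $\cA_M$ such that each point of $L$ lies in fewer than $\kappa$ members of $\cA_M$. For $M\supset\clop(L)$ this gives (iii). The case $|M|<\kappa$ is trivial. Otherwise write $M$ as the union of a continuous chain of smaller $\kappa$-models $M_\xi$, and put
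$$\cB_\xi=\{a\btu a_{M_\xi}:a\in\cA_{M_{\xi+1}}\},\qquad \cA_M=\cA_{M_0}\cup\bigcup_\xi\cB_\xi.$$
This family generates $\clop(L)\cap M$. If $x\in a\btu a_{M_\xi}$ then $a$ contains $x$ or $x_{M_\xi}$, so $x$ lies in fewer than $\kappa$ members of each $\cB_\xi$. Suppose that $x\in b_\xi\in\cB_\xi$ for all $\xi$ in a set $E$ of order type $\kappa$, and let $N=\bigcup_{\xi\in E}M_\xi$. As $t(L)\prec\kappa$, we have $x_N\in\overline{L\cap M_\xi}$ for some $\xi\in E$. But $b_\xi\in N$ gives $x_N\in b_\xi$, while $b_\xi\cap M_\xi=\emptyset$. This is a contradiction.
\end{proof}

\section{Boolean images of separably connected spaces}\label{secsep}

We begin with the implication (ii)$\to$(i) of Theorem \ref{range}, under a weaker assumption.

\begin{prop}\label{dichotomy}
Let $\cf\kappa>\omega$ and let $L$ be a Boolean image of a $(\cf\kappa)$-joined compact space. Then $L$ is $\kappa$-Corson or contains a copy of $2^\kappa$.
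\end{prop}

\begin{proof}
Embed $L$ into $2^\Gamma$ so that $Q(L)$ is $(\cf\kappa)$-joined. Given $x,y\in L$, take a connected $S\sub Q(L)$ that contains them and has a dense subset $D$ with $|D|<\cf\kappa$. Lemma \ref{cross}, applied to the sets $\{z\in L:z_\gamma=1\}$, gives
$$(\star)\qquad\{\gamma:x_\gamma\neq y_\gamma\}\sub\bigcup_{q\in D}\Gamma(q).$$
If $L$ contains no copy of $2^\kappa$ then $|\Gamma(q)|<\kappa$ for all $q\in Q(L)$, because $F(q)\sub L$. So the set in $(\star)$ has size less than $\kappa$, and for a fixed $x$ the map $y\mapsto y-x$ embeds $L$ into $\Sigma_\kappa(\er^\Gamma)$.
\end{proof}

We identify $C_p(L,2)$ with $\clop(L)$ in the topology of pointwise convergence.

\begin{thm}\label{exactk}
For a regular uncountable $\kappa$ the following are equivalent:
\begin{enumerate}[(i)]
\item $L$ is a Boolean image of a $\kappa$-joined compact space and contains no copy of $2^\kappa$;
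\item $L$ is a Boolean image of a continuum and is $\kappa$-Corson;
\item $L$ is a Boolean image of a continuum and $C_p(L,2)$ has no closed discrete subset of size $\kappa$;
\item $L$ is a Boolean image of a $\kappa$-Corson continuum.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\to$(ii) is Proposition \ref{dichotomy}.

(ii)$\to$(iii). Suppose that $\cD$ is closed discrete and $|\cD|=\kappa$. Take a $\kappa$-model $M\ni\cD$ of size less than $\kappa$ as in Lemma \ref{bandlow}, and $c\in\cD\sm M$. There is a finite $P\sub L$ on which $c_M$ agrees with no member of $\cD\sm\{c_M\}$. By elementarity we may take $P\sub M$. Then $c$ agrees with $c_M$ on $P$, a contradiction.

(iii)$\to$(iv). Embed $L$ into $2^\Gamma$ so that $Q(L)$ is connected. After reflecting some coordinates we may assume that $0\in L$. Fix $y\in L$ and, for each $\gamma$ with $y_\gamma=1$, let $a_\gamma=\{z\in L:z_\gamma=1\}$. Any $c$ in the closure of this family contains $y$ and omits $0$, so it is crossed by an edge $\{u,v\}$. The clopen sets that agree with $c$ at $u$ and $v$ form a neighbourhood of $c$, and this neighbourhood contains $a_\gamma$ only if $\gamma$ is the direction of the edge. Thus the sets $a_\gamma$ are distinct and form a closed discrete family. So the support of $y$ has size less than $\kappa$. Each $q\in Q(L)$ has the same support as the largest element of $F(q)$. Hence $Q(L)$ is a $\kappa$-Corson continuum, and $L$ is its Boolean image.

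(iv)$\to$(i). A $\kappa$-Corson continuum $K$ is $\kappa$-joined and $t(K)\prec\kappa$. By Lemma \ref{map}, a Boolean image $L$ of $K$ is a continuous image of a closed subspace of $K$. So $t(L)\prec\kappa$, and $L$ contains no copy of $2^\kappa$.
\end{proof}

Theorem \ref{exact} follows. Indeed, $C_p(L)$ is Lindel\"of for every Corson compactum $L$ \cite{AlP,Gu}, and $C_p(L,2)$ is closed in $C_p(L)$. The next result completes the proof of Theorem \ref{range}. From now on we identify sets with their characteristic functions.

\begin{prop}
If $\cf\kappa=\omega<\kappa$, then some Boolean image of a path-connected compact space is not $\kappa$-Corson and contains no copy of $2^\kappa$.
\end{prop}

\begin{proof}
Let $\kappa_0<\kappa_1<\dots$ be regular uncountable cardinals with supremum $\kappa$. Let $T_n$ be the tree of all sequences in $\kappa_n$ whose length is a successor ordinal below $\kappa_n$. Let $C_n\sub2^{T_n}$ be the compact space of chains of $T_n$, and $Y_n\sub C_n$ the compact space of downward closed chains. Put
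$$Y=\prod_nY_n,\qquad L_n=Y_0\times\dots\times Y_{n-1}\times C_n\times\{\emptyset\}\times\{\emptyset\}\times\cdots,$$
and $L=Y\cup\bigcup_nL_n$. Then $L$ is closed in $\prod_nC_n$. To join $0$ to a point $(y_n)_n\in L$ by a path in $Q(L)$, multiply $y_0$ by a scalar growing from $0$ to $1$, then do the same with $y_1$, and so on. Hence $Q(L)$ is path-connected.

The sets $\{y\in Y_n:t\in y\}$ separate the points of $Y_n$ and are pairwise comparable or disjoint. By the $\Delta$-system lemma, any uncountable family of clopen subsets of $2^{\omega_1}$ has two independent members. So $Y_n$ contains no copy of $2^{\omega_1}$. By Lemma \ref{dyadic}, every continuous map $2^{\omega_1}\to Y$ is constant on some edge, so $Y$ contains no such copy either. Each $L_n$ is $\kappa_n^+$-Corson, so it contains no copy of $2^\kappa$. By the Baire category theorem, neither does $L$.

Every nonempty set $H\sub Y$ that is an intersection of fewer than $\kappa_n$ open sets contains a copy of $[0,\kappa_n]$. Indeed, take $y\in H$. There is $S\sub T_n$ with $|S|<\kappa_n$ such that changing $y_n$ off $S$, within $Y_n$, keeps the point in $H$. Extend $y_n$ to a branch of length $\kappa_n$ without adding nodes from $S$. The sufficiently long initial segments of this branch give the copy.

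Now let $Y$ be embedded into any $\er^\Gamma$. Since $[0,\kappa_n]$ is not $\kappa_n$-Corson, a set $H$ as above contains a point with $\kappa_n$ nonzero coordinates. Fixing their values, we define inductively nonempty closed sets $H_0\supset H_1\supset\dots$ such that $H_n$ is an intersection of $\kappa_n$ open sets and all its points have at least $\kappa_n$ nonzero coordinates. A point of $\bigcap_nH_n$ lies outside $\Sigma_\kappa(\er^\Gamma)$. So $Y$, and with it $L$, is not $\kappa$-Corson.
\end{proof}

\begin{example}\label{cone}
There is a Boolean image $L$ of a continuum that maps onto $2^{\mathfrak c}$ but contains no copy of $2^\omega$. It satisfies the conclusion of Theorem \ref{AP}. By Theorem \ref{range}, it is not a Boolean image of a separably connected compact space.

Embed $\beta\omega$ into $2^{\mathfrak c}$, and identify the lexicographic product $\omega\times\mathfrak c$ with an ordinal $\lambda$. For $x\in\beta\omega$ and $\alpha\le\lambda$ let $x^\alpha(n,\xi)$ be $x_\xi$ if $(n,\xi)\geq\alpha$, and $0$ otherwise. The map $(x,\alpha)\mapsto x^\alpha$ is continuous; let $L$ be its range. The points $x^\alpha$ and $x^{\alpha+1}$ are equal or neighbours, and $x^\lambda=0$. By transfinite induction and Corollary \ref{conn}, $Q(L)$ is connected. The points $x^0$ form a copy of $\beta\omega$, so $L$ maps onto $2^{\mathfrak c}$ and is not Corson.

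A Cantor set in $L$ would contain a Cantor set $C$ on which some coordinate $(n,\xi)$ equals $1$. For $x^\alpha\in C$ the point $x$ can be read continuously from the coordinates $(n+1,\cdot)$. Metrizable compact subsets of $\beta\omega$ are finite. So $C$ would be covered by finitely many continuous images of $[0,\lambda]$, which are scattered.
\end{example}

The alternative cannot be sharpened by any condition inherited by clopen subspaces.

\begin{prop}\label{clopen}
Every zero-dimensional compact space $X$ is a clopen subspace, hence a retract, of a Boolean image $L$ of a path-connected compact space. If $X$ is Corson, then $L$ can be taken to be Corson.
\end{prop}

\begin{proof}
Embed $X$ into $2^\Gamma$, with countable supports if $X$ is Corson. Let $\widehat X$ be the compact set of all $y\in2^\Gamma$ lying below some $x\in X$, and put $L=(\widehat X\times\{0\})\cup(X\times\{1\})$. Each $(x,1)\in L$ is a neighbour of $(x,0)$, and each $(y,0)\in L$ is joined to $0$ by a segment in $Q(L)$.
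\end{proof}

\begin{example}\label{notenough}
Let $Y$ be the one-point compactification of the sum of $\omega_2$ copies of $[0,\omega_1]$, and let $L$ be the sum of $Y$ and $2^{\omega_1}$. Represent $Y$ by the initial segments of $\omega_2$ disjoint chains of type $\omega_1$, and attach the cube by one edge. This shows that $L$ is an $\omega_2$-Corson Boolean image of a continuum. So $L$ satisfies the alternative of Theorem \ref{range} for every uncountable $\kappa$.

However, $Q(L)$ is never separably connected. Otherwise, take a set $\Gamma_0$ of $\omega_1$ coordinates separating the points of the cube. An infinite face misses the scattered clopen set $Y$, so its directions lie in $\Gamma_0$. By $(\star)$, any two points of $L$ differ in only countably many coordinates outside $\Gamma_0$. All coordinates from $\Gamma_0$ are constant on one of the copies of $[0,\omega_1]$, which would then be Corson.
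\end{example}

\section{Boolean images of convex and locally connected spaces}\label{secconvex}

By Proposition \ref{clopen}, the alternative does not pass to continuous images in general. We now isolate a local condition under which it does. Fix a regular uncountable $\kappa$. For a closed $Z\sub2^\Gamma$, a finite $I\sub\Gamma$ and $x,y\in Z$, write $x\sim_Iy$ if $x$ and $y$ lie in a connected set $S\sub Q(Z)$ of density less than $\kappa$ on which every coordinate from $I$ is constant. This is an equivalence relation.

\begin{thm}\label{local}
Suppose that for every finite $I\sub\Gamma$ the relation $\sim_I$ has finitely many classes, all of them closed. Then every zero-dimensional continuous image of $Z$ is $\kappa$-Corson or contains a copy of $2^\kappa$.
\end{thm}

\begin{proof}
Let $g:Z\to L$ be a continuous surjection, where $L$ contains no copy of $2^\kappa$. For $q\in Q(Z)$ let $R(q)\sub\Gamma(q)$ be the set of directions of those edges in $F(q)$ on which $g$ is not constant. By Lemma \ref{dyadic}, $|R(q)|<\kappa$.

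We verify Lemma \ref{bandlow}(ii). Let $M\ni\Gamma,Z,L,g$ be a $\kappa$-model and let $c\in\clop(L)$. The set $b=g^{-1}[c]$ depends on a finite set $J$ of coordinates. Put $I=J\cap M$, so that $I\in M$.
\medskip

\noindent{\sc Claim.} If $x,y\in Z\cap M$, $x\sim_Iy$ and $x\in b$, then $y\in b$.
\medskip

By elementarity, $M$ contains a set $S$ witnessing $x\sim_Iy$ and a dense subset $D$ of $S$ with $|D|<\kappa$. Then $D\sub M$, and so $R(q)\sub M$ for every $q\in D$. Suppose that $y\notin b$. By Lemma \ref{cross}, for some $q\in D$ the face $F(q)$ contains an edge crossing $b$. Its direction $\gamma$ belongs to both $J$ and $R(q)$, hence to $I$. But then $q_\gamma=x_\gamma\in\{0,1\}$, contrary to $\gamma\in\Gamma(q)$. This proves the claim.
\medskip

The classes of $\sim_I$ are clopen and belong to $M$, since there are finitely many of them. Let $d$ be the union of the classes that meet $b\cap M$. Then $d\in M$, and $d\cap M=b\cap M$ by the claim. Hence $d$ separates no two points of $Z\cap M$ that have the same image under $g$. By elementarity it separates no two such points of $Z$. So $d=g^{-1}[c']$ for some $c'\in\clop(L)\cap M$. Every point of $L\cap M$ has a preimage in $M$, and therefore $c'\cap M=c\cap M$.
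\end{proof}

\begin{proof}[Proof of Theorem \ref{hereditary}(a)]
Take $Z\sub2^\Gamma$ and $f:K\to Q(Z)$ as in Lemma \ref{map}. Fix a finite $I\sub\Gamma$ and $\eps\in2^I$, and put
$$Z_\eps=\{x\in Z:x|I=\eps\},\qquad U=\{k\in K:|f(k)_\gamma-\eps_\gamma|<1\mbox{ for }\gamma\in I\}.$$
By (Q1), $k\mapsto f(k)^\eps$ maps the open set $U$ continuously into $Q(Z)$. This map agrees with $f$ on the compact set $f^{-1}[Z_\eps]\sub U$. Write $f^{-1}[Z_\eps]$ as a finite union of closed sets $H_j$, each contained in a separably connected open set $V_j\sub U$. The set $\{f(k)^\eps:k\in V_j\}$ is separably connected, contains $f[H_j]$, and the coordinates from $I$ are constant on it. So each $f[H_j]$ lies in one class of $\sim_I$. As $\eps$ varies we obtain finitely many closed sets of this kind, and they cover $Z$. Thus Theorem \ref{local} applies.
\end{proof}

The space in part (b) is a variant, with overlapping intervals, of the preimage used in \cite{BK}. The idea that fixing finitely many coordinates preserves convexity also comes from there.

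\begin{proof}[Proof of Theorem \ref{hereditary}(b)]
Embed the convex set $K$ affinely into $[0,1]^\Delta$, where $|\Delta|=w(K)$. Let $\Gamma$ consist of all triples $\gamma=(\delta,r,s)$ with $\delta\in\Delta$ and rational $r<s$. Put
$$H^0_\gamma=\{k\in K:k_\delta\le s\},\qquad H^1_\gamma=\{k\in K:k_\delta\geq r\},$$
$$Z=\Big\{z\in2^\Gamma:\bigcap_\gamma H_\gamma^{z_\gamma}\neq\emptyset\Big\}.$$
By compactness $Z$ is closed. If $k_\delta<r<s<k'_\delta$, then neither $H_\gamma^0$ nor $H^1_\gamma$ contains both $k$ and $k'$. So for $z\in Z$ the intersection is a single point $\pi(z)$. The map $\pi:Z\to K$ is onto and has a closed graph, so it is continuous. Clearly $w(Z)=w(K)$.

Define a continuous $f:K\to[0,1]^\Gamma$ by letting $f(k)_\gamma$ be $(k_\delta-r)/(s-r)$, truncated to $[0,1]$. Each fibre $\pi^{-1}(k)$ is the product of the sets $\{i:k\in H^i_\gamma\}$. Let $P(k)$ be the product of their convex hulls. Then $P(k)$ is a convex subset of $Q(Z)$ that contains $\pi^{-1}(k)$ and $f(k)$.

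Let $x,y\in Z$ have the same restriction $\eps$ to a finite set $I$. The segment from $\pi(x)$ to $\pi(y)$ lies in the convex set $\bigcap_{\gamma\in I}H_\gamma^{\eps_\gamma}$, so $f(k)^\eps\in P(k)$ for every $k$ on it. This gives a path in $Q(Z)$ from $f(\pi(x))^\eps$ to $f(\pi(y))^\eps$. Join its ends to $x$ and $y$ by segments in $P(\pi(x))$ and $P(\pi(y))$. The resulting path witnesses $x\sim_Iy$. Hence the classes of $\sim_I$ are the nonempty sets $\{x\in Z:x|I=\eps\}$, and Theorem \ref{local} applies.
\end{proof}

\begin{cor}
Every infinite-dimensional Banach space $E$ embeds isometrically into some $C(Z)$, where $Z$ is a zero-dimensional compact space whose weight is the density of $E$, and every zero-dimensional continuous image of $Z$ is Corson or contains a copy of $2^{\omega_1}$. In particular, $\clop(Z)$ contains no uncountable chain and no copy of $\mathcal P(\omega)$.
\end{cor}

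\begin{proof}
Apply Theorem \ref{hereditary}(b) to the dual unit ball of $E$ in the weak$^*$ topology. For the last statement, recall that $\beta\omega$ and nonmetrizable compact lines are not Corson and contain no copy of $2^{\omega_1}$.
\end{proof}

\section{Boolean images among Corson compacta}\label{seccorson}

The spaces in this section are compact families of finite sets, so they are Corson. We start with the positive part of Theorem \ref{sigma}.

\begin{prop}\label{positive}
Every closed $L\sub\sigma_3(\omega_1)$ is a Boolean image of a path-connected compact space.
\end{prop}

\begin{proof}
The finite case is clear. An infinite $L$ contains a convergent sequence of distinct isolated points, so adding an isolated point does not change it topologically. We may therefore assume that $\emptyset\in L$. By Lemma \ref{retract} there is a club $C\sub\omega_1$, containing $0$, such that $x\cap\xi\in L$ for all $x\in L$ and $\xi\in C$. Call the intervals $[\xi,\xi')$ between consecutive elements of $C$ \emph{blocks}, and reorder each block in type at most $\omega$.

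Let $x\in L$ meet a block $B$. Let $\gamma$ be the first element of $x\cap B$, and $\delta$ the second one if it exists. The \emph{contribution} of $B$ is
\begin{enumerate}[--]
\item $\{\gamma\}$, if $\delta$ does not exist or $\{\gamma,\delta\}\notin L$;
\item $\{\gamma,\delta\}$, if $\{\gamma,\delta\}\in L$ and $\{\gamma\}\in L$;
\item $\{e_{\gamma\delta}\}$, where $e_{\gamma\delta}$ is a new symbol, if $\{\gamma,\delta\}\in L$ and $\{\gamma\}\notin L$.
\end{enumerate}
Let $\psi(x)$ be the union of the contributions. If $\{\gamma\}\notin L$ then only finitely many pairs $\{\gamma,\delta\}$ are in $L$, since $L$ is closed. So whether a given symbol belongs to $\psi(x)$ depends on finitely many coordinates, and $\psi$ is continuous. It is injective on the members of $L$ of size at most $2$, and these include all nonisolated points.

We check that from each nonempty $\psi(x)$ one can delete an element and remain in $\psi[L]$. Let $B$ be the last block meeting $x$, so that $x'=x\sm B\in L$. If $B$ contributes one symbol, deleting it gives $\psi(x')$. Otherwise $B$ contributes $\{\gamma,\delta\}$ and $|x'|\le1$. If $x'=\{\eta\}$, deleting $\eta$ gives $\psi(\{\gamma,\delta\})$. If $x'=\emptyset$, deleting $\delta$ gives $\psi(\{\gamma\})$.

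In each fibre of $\psi$ choose a representative, taking the nonisolated point if there is one. For every other $x$, add to $\psi(x)$ a new symbol used for $x$ alone. The resulting map is an embedding of $L$, under which every point is joined to $\emptyset$ by finitely many edges. So $Q(L)$ is path-connected for this embedding.
\end{proof}

For the negative results, let $L$ be a compact family of finite subsets of a set $\Delta$, and fix an arbitrary embedding of $L$ into $2^\Gamma$. Set operations on points of $L$ refer to $\Delta$, while edges and faces refer to $\Gamma$. For $\gamma\in\Gamma$ choose a finite $s(\gamma)\sub\Delta$ such that the coordinate $\gamma$ of $z\in L$ is determined by $z\cap s(\gamma)$. For $p\in\Delta$ choose a finite $G(p)\sub\Gamma$ on which the set $\{z\in L:p\in z\}$ depends. If $\{u,v\}$ is an edge of direction $\gamma$, then
$$s(\gamma)\cap(u\btu v)\neq\emptyset,\qquad\mbox{and}\qquad\gamma\in G(p)\mbox{ for all }p\in u\btu v.$$
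The ends of the edges of direction $\gamma$ form a closed set $N_\gamma\sub L$. Changing the coordinate $\gamma$ is a homeomorphism $\rho_\gamma$ of $N_\gamma$ onto itself.

\begin{prop}\label{four}
Some closed subspace of $\sigma_4(\omega_1)$ is not a Boolean image of a continuum.
\end{prop}

\begin{proof}
Fix distinct $r_\alpha\in2^\omega$ for $\alpha<\omega_1$, and let $k(\eta,\alpha)$ be the first place where $r_\eta$ and $r_\alpha$ differ. By diagonalization choose injections $e_\alpha:\alpha\to\omega$, any two of which agree at only finitely many points. Take distinct symbols $a_n,b_\eta,c_\alpha,d_{\alpha,k}$, where $n,k<\omega$ and $\eta,\alpha<\omega_1$. Let $L$ consist of the sets
$$x(\eta,\alpha)=\{a_{e_\alpha(\eta)},\ b_\eta,\ c_\alpha,\ d_{\alpha,k(\eta,\alpha)}\}\qquad(\eta<\alpha),$$
together with all subsets of the pairs $\{a_n,b_\eta\}$ and $\{c_\alpha,d_{\alpha,k}\}$. Two different sets $x(\eta,\alpha)$ with the same $\alpha$ share neither their $a$-symbol nor their $b$-symbol. It follows that $L$ is closed. The points $x(\eta,\alpha)$ are isolated. By Corollaries \ref{Q} and \ref{conn}, it suffices to refute the assumption that all of them have neighbours for some embedding into $2^\Gamma$.

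The set $\Gamma_0=\bigcup_nG(a_n)$ is countable, so $G(b_\eta)\cap\Gamma_0$ equals a fixed finite set $R$ for all $\eta$ in a stationary set $B$. Take a countable elementary submodel $M$ containing all the objects above, with $\alpha=M\cap\omega_1\in B$.

The set $B_k=\{\eta\in B\cap\alpha:k(\eta,\alpha)=k\}$ is infinite for infinitely many $k$. Indeed, for each $m$ the set $\{\eta\in B:r_\eta|m=r_\alpha|m\}$ belongs to $M$ and contains $\alpha$, so it is uncountable. Hence $\{\eta\in B\sm\{\alpha\}:k(\eta,\alpha)=k\}$ is uncountable for some $k\geq m$. This set also belongs to $M$, so $B_k$ is infinite.

Let $\eta\in B\cap\alpha$ and let $y$ be a neighbour of $x(\eta,\alpha)$. Either $c_\alpha\notin y$, or $y$ omits both $a_{e_\alpha(\eta)}$ and $b_\eta$. So the direction of this edge lies in the finite set $G(c_\alpha)\cup R$. Hence there are a direction $\gamma$ and two values of $k$, for each of which $x(\eta,\alpha)\in N_\gamma$ for infinitely many $\eta\in B_k$. For such a $k$ take distinct $\eta_i\in B_k$ with $x_i=x(\eta_i,\alpha)\in N_\gamma$. Then
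$$x_i\to u=\{c_\alpha,d_{\alpha,k}\},\qquad y_i=\rho_\gamma(x_i)\to v=\rho_\gamma(u).$$
We show that $v=\emptyset$. As this applies to two values of $k$, it contradicts the injectivity of $\rho_\gamma$.

First, $\gamma\notin M$. Suppose otherwise. Then $v\notin M$, because $u=\rho_\gamma(v)\notin M$. Also $v$ meets $M$, because $s(\gamma)\sub M$ and $u\cap M=\emptyset$. Since $v$ is not isolated, $v=\{a_n,b_\xi\}$ for some $n$ and some $\xi\geq\alpha$. For large $i$ we have $y_i\supset v$, and so $y_i\cap M=\{a_n\}$. Thus for large $i\neq j$ the points $y_i$ and $y_j$ agree on $\Gamma\cap M$, and so do $x_i$ and $x_j$. As $G(b_{\eta_i})\sub M$, we get $b_{\eta_i}\in x_j$, which is false.

Since $\gamma\notin M$, the set $y_i$ contains $a_{e_\alpha(\eta_i)}$ and $b_{\eta_i}$. So either $y_i$ is this pair, or $y_i=x(\eta_i,\beta)$ with $\beta\neq\alpha$ and $e_\beta(\eta_i)=e_\alpha(\eta_i)$. Each $\beta$ occurs in this way for only finitely many $i$. Therefore $y_i\to\emptyset$, as required.
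\end{proof}

The remaining examples come from one construction. Let $\lambda$ be an infinite regular cardinal and $\mu=\lambda^{++}$. For $t\in\mu^3$ and $i<3$ let $\ell_i(t)$ be the line through $t$ parallel to the $i$-th axis. It is determined by $i$ and its two \emph{fixed entries} $t_j$, $j\neq i$. Let $A$ be a set of size less than $\lambda$, partitioned into $A_0,A_1,A_2$, and let $X$ be a compact family of finite subsets of $A$. For $x\in X$ put
$$x^t=\bigcup_{i<3}\{\ell_i(t)\}\times(x\cap A_i).$$
We also allow entries of $t$ to be the point $\infty$ of the one-point compactification $\sigma_1(\mu)$ of $\mu$, omitting the $i$-th term if $t_j=\infty$ for some $j\neq i$. The map $(x,t)\mapsto x^t$ is continuous on $X\times\sigma_1(\mu)^3$. Let $L(X)$ be its range.

Say that $z\in L(X)$ \emph{uses} a line $\ell$ if $z$ meets $\{\ell\}\times A$. A point that uses two lines has the form $x^t$, where $t\in\mu^3$ is their intersection.

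\begin{lem}\label{rigid}
For every embedding of $L(X)$ into some $2^\Gamma$ there is $t\in\mu^3$ with the following property. If $x\in X$ meets each of $A_0,A_1,A_2$, then every neighbour of $x^t$ has the form $y^t$, where $y\in X$ and $x\btu y\sub A_i$ for some $i$.
\end{lem}

\begin{proof}
For $\gamma\in\Gamma$ let $B_\gamma$ be the set of lines used by at least $\lambda$ points of $N_\gamma$.
\medskip

\noindent{\sc Claim.} $|B_\gamma|<\lambda$.
\medskip

Call $z\in N_\gamma$ \emph{heavy} if each of its neighbourhoods contains at least $\lambda$ points of $N_\gamma$. The points using two given lines form an open set of size less than $\lambda$, so a heavy point uses at most one line. Hence fewer than $\lambda$ heavy points meet $s(\gamma)$. If $z$ is heavy then so is $\rho_\gamma(z)$, and one of the two meets $s(\gamma)$. So there are fewer than $\lambda$ heavy points. If $\ell\in B_\gamma$, then for some $a\in A$ the compact set $\{z\in N_\gamma:(\ell,a)\in z\}$ has at least $\lambda$ elements, so it contains a heavy point. Different lines give different heavy points, and the claim follows.
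\medskip

For each line $\ell$ define $h(\ell)\sub\mu$ as follows. For every $\gamma\in\bigcup_{a\in A}G(\ell,a)$, put into $h(\ell)$
\begin{enumerate}[(1)]
\item the fixed entries of all lines in $B_\gamma$;
\item if $\ell\notin B_\gamma$, the fixed entries of all lines used by those points of $N_\gamma$ that use $\ell$.
\end{enumerate}
Then $|h(\ell)|<\lambda$. The classical argument of Kuratowski \cite{Ku} gives $t\in\mu^3$ with $t_i\notin h(\ell_i(t))$ for all $i<3$. Namely, choose $t_2<\lambda^{++}$ that meets its requirement for all $(t_0,t_1)\in\lambda\times\lambda^+$. Then choose $t_1<\lambda^+$ that meets its requirement for all $t_0<\lambda$, and finally choose $t_0<\lambda$.

Let $x$ meet each $A_i$, and let $v$ be a neighbour of $u=x^t$ in direction $\gamma$. Write $\ell_i=\ell_i(t)$. Suppose that $u\btu v$ meets both $\{\ell_i\}\times A$ and $\{\ell_j\}\times A$, where $i\neq j$. Then $\gamma$ was considered in the definitions of both $h(\ell_i)$ and $h(\ell_j)$. If $\ell_i\in B_\gamma$, then $t_j\in h(\ell_j)$ by (1). If $\ell_i\notin B_\gamma$, then $t_i\in h(\ell_i)$ by (2), because $u\in N_\gamma$ uses $\ell_i$ and $\ell_j$. Both are impossible. So $v$ agrees with $u$ over two of the three lines. It therefore uses these two lines, and the conclusion follows.
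\end{proof}

\begin{cor}\label{three}
Some closed subspace $L$ of $\sigma_3(\omega_2)$ is a continuous image of $\sigma_1(\omega_2)^3$ but is not a Boolean image of a continuum.
\end{cor}

\begin{proof}
Take $\lambda=\omega$, $A_i=\{i\}$, $X=\{A\}$ and $L=L(X)$. For every embedding, Lemma \ref{rigid} gives an isolated point $A^t$ without neighbours.
\end{proof}

Together with Propositions \ref{positive} and \ref{four} and \cite[Proposition 3.13]{AP}, this proves Theorem \ref{sigma}. It also settles both parts of \cite[Problem 2.5]{AP}.

\begin{cor}
There are a compact convex set $K$ and a zero-dimensional compact space $L$ that is not a Boolean image of $K$, although $L$ is a continuous image of a Boolean image of $K$, and of every zero-dimensional compact space that maps onto $K$.
\end{cor}

\begin{proof}
The space $\sigma_1(\omega_2)^3$ is the family of subsets of $3\times\omega_2$ with at most one point in each copy of $\omega_2$. A set belongs to this family if and only if all its subsets of size at most $2$ do. By \cite[Proposition 5.5]{AP}, such a family is a Boolean image of a compact convex set $K$. By \cite[Proposition 2.1]{AP}, every zero-dimensional compact space that maps onto $K$ maps onto each Boolean image of $K$. Now take $L$ from Corollary \ref{three}.
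\end{proof}

Finally, we use Lemma \ref{rigid} to build a rigid version of the topologist's sine curve.

\begin{thm}
Some closed subspace of $\sigma_5(\omega_3)$ is a Boolean image of a separably connected compact space but not of a path-connected one.
\end{thm}

\begin{proof}
Take $\lambda=\omega_1$. Let $A_0$ and $A_1$ be the sets of even and of odd natural numbers, and let $A_2=\{a,b\}$. With $w$ ranging over the sets of two or three consecutive natural numbers, put
\begin{align*}
X_0&=\{w\cup\{a\}:6m\le\min w\le6m+3\mbox{ for some }m<\omega\},\\
X_1&=\{w\cup\{a,b\}:6m+3\le\min w\le6m+6\mbox{ for some }m<\omega\}.
\end{align*}
Let $X=X_0\cup X_1\cup\{\{a,b\},\{a\},\emptyset\}$ and $L=L(X)$.

Any two members of $X_0\cup X_1$ are joined by finitely many edges of $X\sub 2^A$. The points $\{a\}$ and $\{a,b\}$ lie in the closure of $X_0\cup X_1$, and $\emptyset$ is a neighbour of $\{a\}$. So every nontrivial clopen subset of $X$ is crossed by an edge. In the defining embedding of $L$, each map $x\mapsto x^t$ is continuous, fixes $\emptyset$ and sends edges to edges or points. Hence $Q(L)$ is connected for this embedding. By Theorem \ref{exact}, $L$ is a Boolean image of a separably connected compact space.

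Now consider any embedding $L\sub2^\Gamma$ and take $t$ from Lemma \ref{rigid}. The set $R=\{x^t:x\in X_0\cup X_1\}$ consists of isolated points. If $x^t\in R$ has a neighbour $y^t$, then $x$ and $y$ have the same even part or the same odd part. So $y^t\in R$, and the least numbers in $x$ and $y$ differ by at most $2$. Let $c=\{z\in L:(\ell_2(t),b)\in z\}$. It follows that the graphs formed by the edges within $R\cap c$ and within $R\sm c$ have finite components. Note also that a face $F(q)\sub L$ meeting $R$ has an isolated point, so it is finite and therefore contained in $R$.

Suppose that $p:[0,1]\to Q(L)$ is a path from a point of $R$ to $\emptyset$. By (Q2) we may shorten it so that $F(p(\tau))\sub R$ for $\tau<1$ and $F(p(1))\cap R=\emptyset$. Let $c$ depend on the finite set $I\sub\Gamma$. Pick $z\in F(p(1))$ and put $\eps=z|I$. By (Q1) there is $\tau_0<1$ such that
$$F(p(\tau)^\eps)\sub F(p(\tau))\qquad\mbox{for }\tau_0\le\tau\le1.$$
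These smaller faces all lie on the same side of $c$. Let $C$ be the component of a point of $F(p(\tau_0)^\eps)$ in the graph on that side of $R$. Then $C$ is a finite set of isolated points, hence clopen, and it misses $F(p(1)^\eps)$. By Lemma \ref{cross}, one of the smaller faces contains an edge crossing $C$. This edge lies in $R$ and on the same side of $c$ as $C$, which is impossible since $C$ is a component. So $Q(L)$ is not path-connected, and Corollary \ref{Q} completes the proof.
\end{proof}

\end{document}
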